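# An elliptic completion of the quaternionic Dolbeault double complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widdows' double complex on a quaternionic manifold is a triangle, and every row but the first fails to be elliptic. Using one explicit third-order operator, we extend the triangle to a diamond whose rows are elliptic at every position. The spectral sequence of the diamond is the Frölicher spectral sequence of the twistor space. This identifies Widdows' cohomology groups and determines exactly which of them are finite-dimensional.

## 1. Introduction

Let $(M,Q)$ be a quaternionic manifold of dimension $4n$, where $Q\subset\operatorname{End}TM$ is locally spanned by $I_1,I_2,I_3=I_1I_2$. For $n=1$ we require that the half of the Weyl curvature acting on $Q$ vanishes. Let $\pi:Z\to M$ be the twistor space, a complex manifold of dimension $2n+1$ [AHS, S2]. Write $H^{p,q}(Z)$ for its Dolbeault cohomology.

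Forms are complex-valued, and repeated indices $a,b,c\in\{1,2,3\}$ are summed. Let $\rho_a$ be the derivation of $\Lambda T^*M$ with $\rho_a\xi=-\xi\circ I_a$ on covectors, so that $[\rho_a,\rho_b]=2\epsilon_{abc}\rho_c$. Let $V_r$ be the irreducible $\mathfrak{sp}(1)$-module of dimension $r+1$. A form has *weight* $r$ if it lies in the $V_r$-isotypic subbundle. Write $\Omega^k_r$ for the $k$-forms of weight $r$ (zero if $r<0$), and $P_r$ for the projection onto them.

### Known results

Widdows [W, Theorems 4.3 and 5.1] proved that $d=D+\bar D$, with
$$D:\Omega^k_r\to\Omega^{k+1}_{r+1},\qquad \bar D:\Omega^k_r\to\Omega^{k+1}_{r-1}.$$
He showed that the rows $0\to\Omega^{2p}_0\to\Omega^{2p+1}_1\to\cdots$ are elliptic except at the nonzero terms with $r\le1$ and $k\ge3$, where they are not.

The closest other results are these.

* The row $p=0$ is Salamon's elliptic complex [S2]. It computes $H^{0,q}(Z)$; see Henningsen [H] for a recent treatment.
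* Baston [B] and Čap–Souček [ČS] constructed further families of elliptic complexes on quaternionic manifolds. Čap and Souček also showed that every BGG sequence contains subcomplexes like Widdows' rows. For the de Rham sequence, their ellipticity theorem gives Salamon's complex and its dual.
* For $n=1$, Eastwood and Singer [ES] computed the Frölicher spectral sequence of $Z$ by the Penrose transform. The $\partial\bar\partial$-lemma for $Z$ in that dimension is studied in [FGTTV].
* Gover and Slovák [GS] constructed invariant fourth-order operators between forms on quaternionic manifolds.

### The completion

Let $\nabla$ be a torsion-free connection preserving $Q$. We write $Q$-valued forms as triples $v=(v_a)$, and on them $d$ denotes the covariant exterior derivative. Define 2-forms $F_a$ by $d^2v=F\times v$.

Call $\nabla$ *admissible* if $x_aF_a$ has type $(1,1)$ for $x_aI_a$, for every unit vector $x$. Admissible connections always exist. For $n\ge2$, take a quaternionic connection preserving a volume form. Then $F_a(X,Y)=b(X,I_aY)-b(Y,I_aX)$ for a symmetric tensor $b$ [AM]. For $n=1$, take any Levi-Civita connection in the conformal class.

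Fix an admissible $\nabla$ and put $F_a^r=P_rF_a$. For $\gamma$ of weight one, set
$$G\gamma=\rho_a\,dP_0\,d(\rho_a\gamma)-(F^0_a+3F^2_a)\wedge\rho_a\gamma .\tag{1}$$
This again has weight one (see §4). Define a real third-order operator $S:\Omega^k\to\Omega^{k+3}$ by
$$S=Gd\ \text{ on weight }0,\qquad S=-\bar DG\ \text{ on weight }1,\qquad S=0\ \text{ on weights}\ge2 .$$
Put
$$U^{p,q}=\Omega^{p+q}_{q-p},\qquad L^{p,q}=\Omega^{p+q-2}_{p-q},\qquad B^{p,q}=U^{p,q}\oplus L^{p,q},$$
$$\delta'(\alpha,\beta)=(\bar D\alpha,\ D\beta),\qquad \delta''(\alpha,\beta)=(D\alpha+S\beta,\ \bar D\beta).$$
These operators have bidegrees $(1,0)$ and $(0,1)$. The summand $U$ is Widdows' triangle, while $B$ fills the diamond $0\le p,q\le 2n+1$. The $p$-th row of $B$ is
$$0\to\Omega^{p-1}_{p-1}\xrightarrow{\bar D}\cdots\xrightarrow{\bar D}\Omega^{2p-3}_1\xrightarrow{(S,\bar D)}\Omega^{2p}_0\oplus\Omega^{2p-2}_0\xrightarrow{D+S}\Omega^{2p+1}_1\xrightarrow{D}\cdots\xrightarrow{D}\Omega^{2n+p}_{2n-p}\to0 .$$

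Ellipticity is meant in the Douglis–Nirenberg sense. A component mapping $l$-forms to $l'$-forms is assigned order $l'-l$, and the resulting symbol sequence must be exact at every nonzero real covector.

**Theorem 1.** *On every quaternionic manifold the following hold.*

*(a) $dS+Sd=0$. Hence $(B,\delta',\delta'')$ is a double complex containing Widdows' as a subcomplex. Up to isomorphism it is independent of $\nabla$.*

*(b) Every row $(B^{p,\bullet},\delta'')$ is elliptic at every position.*

*(c) $H^q(B^{p,\bullet})\cong H^{p,q}(Z)$. From $E_1$ onwards, the spectral sequence of $B$ is isomorphic to the Frölicher spectral sequence of $Z$.*

Let $H_D^{k,r}$ and $H_{\bar D}^{k,r}$ be the cohomology of $D$ and of $\bar D$ at $\Omega^k_r$, where $k\equiv r \pmod 2$. The former are Widdows' cohomology groups.

**Theorem 2.** *(a) If $q\ge p+2$, then $H_D^{p+q,\,q-p}\cong H^{p,q}(Z)$. If $q\le p-2$, then $H_{\bar D}^{p+q-2,\,p-q}\cong H^{p,q}(Z)$. The remaining groups lie in exact sequences*
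$$0\to H^{p,p-1}(Z)\to H_{\bar D}^{2p-3,1}\xrightarrow{S}H_D^{2p,0}\to H^{p,p}(Z)\to H_{\bar D}^{2p-2,0}\xrightarrow{S}H_D^{2p+1,1}\to H^{p,p+1}(Z)\to0 .$$

*(b) For compact $M$, the group $H_D^{k,r}$ is infinite-dimensional if and only if $r\in\{0,1\}$ and $3\le k\le4n$.*

*(c) If $M$ has a smooth exhaustion $f$ with $\nabla df>0$, then every row of $B$ is exact in degrees $q\ge2$. This applies to all sufficiently small coordinate balls.*

**Theorem 3.** *Let $M$ be compact.*

*(a) Suppose $M$ is hyperkähler, and let $\mathcal H^k_r$ be the space of harmonic forms in $\Omega^k_r$. Then $H_D^{k,r}\cong\mathcal H^k_r$ for $r\ge2$, and*
$$H^{p,q}(Z)\cong\mathcal H^{p+q}_{q-p}\oplus\mathcal H^{p+q-2}_{p-q}.$$
*The Frölicher spectral sequence of $Z$ degenerates at $E_1$.*

*(b) The following are equivalent:*

1. *$Z$ satisfies the $\partial\bar\partial$-lemma;*
2. *$H^{p,q}(Z)=0$ for all $p\ne q$;*
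3. *$H_D^{k,r}=0$ for all $r\ge2$, and every $D$-closed form of weight one equals $d\alpha+S\beta$ with $\alpha,\beta$ of weight zero.*

*In particular, condition 3 holds on quaternionic Kähler manifolds of positive scalar curvature.*

The new content is the case $n\ge2$, with the rows $1\le p\le2n$. No flatness or special metric is assumed in Theorems 1 and 2. The two outer rows are Salamon's complex and its dual, and I claim no novelty for $n=1$.

The method is a smooth form of the Penrose transform, in the spirit of [B, ES]. The splitting used in §2 is Widdows'. The fibre calculation in §3 adapts the Deligne–Zucker argument for variations of Hodge structure [Zu].

## 2. The symbol calculation

Let $\xi_0\neq0$ be a real covector. Put $\xi_a=\rho_a\xi_0$ and $H=\langle\xi_0,\dots,\xi_3\rangle\cong2V_1$, and write $\xi_{01}=\xi_0\wedge\xi_1$ and so on.

Let $W$ be any direct sum of modules $V_m$, with invariant part $W_0$. On $X=\Lambda H\otimes W$, define operators $\sigma,\bar\sigma,s$ by the formulas for $D,\bar D,S$, with $d$ replaced by $\xi_0\wedge$ and $F$ by $0$.

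**Lemma 4.** *We have*
$$H(X,\bar\sigma)=\langle1,\xi_0\rangle\otimes W_0,\qquad H(X,\sigma)=\langle\xi_{123},\xi_{0123}\rangle\otimes W_0 .$$
*For $v\in W_0$,*
$$s(v)=-\tfrac32\,\xi_{123}v,\qquad s(\xi_0v)=\tfrac32\,\xi_{0123}v .$$

*Proof.* We may take $W=V_m$. Let $X^l_r$ be the weight $r$ part of $\Lambda^lH\otimes V_m$. Recall that $\Lambda^2H=\Lambda^+\oplus\Lambda^-$, where $\Lambda^\pm$ is spanned by $\xi_{01}\pm\xi_{23}$ and its cyclic permutations. We have $\Lambda^+\cong V_2$ and $\Lambda^-\cong3V_0$, and $\xi_0\wedge$ is injective on each.

Wedge product and the invariant form on $V_m$ pair $X^l_r$ perfectly with $X^{4-l}_r$. Under this pairing, $\sigma$ and $\bar\sigma$ are transposes up to sign.

Let $m\ge1$. The $\sigma$-complex is the sum of the three sequences
$$X^0_m\to X^1_{m+1}\to X^2_{m+2},\qquad X^1_{m-1}\to X^2_m\to X^3_{m+1},\qquad X^2_{m-2}\to X^3_{m-1}\to X^4_m .$$
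Their dimensions are $(m+1,2m+4,m+3)$, $(2m,4m+4,2m+4)$ and $(m-1,2m,m+1)$. Each alternating sum vanishes. By transposition, exactness therefore follows if $\sigma$ is injective on $X^0_m,X^1_{m-1},X^2_{m-2}$ and $\bar\sigma$ is injective on $X^0_m,X^1_{m+1},X^2_{m+2}$.

*Degree 0.* The Casimir operator $\rho_a\rho_a$ acts on weight $r$ by $-r(r+2)$. This gives
$$\sigma v=\frac{(m+2)\xi_0v-\xi_a\rho_av}{2(m+1)},\qquad\bar\sigma v=\frac{m\,\xi_0v+\xi_a\rho_av}{2(m+1)} .$$
Both maps are injective.

*Degree 2.* The spaces $X^2_{m\pm2}$ lie in $\Lambda^+\otimes V_m$. On each, the map in question equals $\xi_0\wedge$, because degree 3 contains only the weights $m\pm1$. So it is injective.

*Degree 1.* Suppose $\alpha\in X^1_{m-1}$ and $\sigma\alpha=0$. Then $\xi_0\alpha$ lies in $X^2_{m-2}$ and is killed by $\xi_0$, so it is zero. Hence $\alpha=\xi_0v$ for some $v$. Since $\alpha$ has weight $m-1$, we get $\sigma v=0$, so $v=0$. The same argument applies to $\bar\sigma$ on $X^1_{m+1}$.

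Thus $\sigma$ is exact for $m\ge1$, and by transposition so is $\bar\sigma$.

For $m=0$, the $\sigma$-complex has three pieces:

* the exact sequence $0\to\Lambda^0\to\Lambda^1\to\Lambda^+\to0$;
* the injection $\Lambda^-\to\Lambda^3$, with cokernel $\langle\xi_{123}\rangle$;
* the space $\Lambda^4$.

Transposition gives the $\bar\sigma$-cohomology.

Finally, $\xi_0\wedge P_0\xi_{01}=-\frac12\xi_{023}$ and $\rho_1\xi_{023}=\xi_{123}$. Summing over cyclic permutations shows that the model of $G$ sends $\xi_0$ to $-\frac32\xi_{123}$. Both formulas for $s$ follow. ∎

## 3. Forms on the twistor space

The space $Z$ is the unit sphere bundle of $Q$. Let $x=(x_a)$ be the tautological section of $\pi^*Q$, and let $\theta=dx$, a triple of vertical 1-forms. The complex structure is $x_aI_a$ horizontally and $x\times(\cdot)$ vertically. It is integrable and independent of $\nabla$ [AHS, S2].

Write $A^{p,q}$ for the $(p,q)$-forms on $Z$, and call $p-q$ the *charge*. We often omit $\pi^*$. For any triple put $v_x=x_av_a$. On horizontal forms, the charge is the eigenvalue of $i\rho_x$.

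In pointwise calculations we choose the frame so that $x=(1,0,0)$, and write $v_\pm=v_2\pm iv_3$. Then $\zeta=\theta_+$ has type $(1,0)$, the operators $\rho_\pm$ change the charge by $\pm2$, and
$$\theta_a\wedge v_a=\tfrac12(\zeta\wedge v_-+\bar\zeta\wedge v_+).\tag{2}$$

Let $\nu=\frac12\epsilon_{abc}x_a\theta_b\wedge\theta_c$ be the vertical area form. From $d\theta=F\times x$ and $dF=0$ we get $d\nu=\theta_a\wedge F_a=d(F_x)$. Thus
$$\omega=\nu-F_x$$
is closed. It has type $(1,1)$ by admissibility. We normalise fibre integration by $\pi_*(\nu\wedge\pi^*\beta)=\beta$.

Give $U$ and $L$ the total differential $d$. Filter $U,L,B,A$ by letting $\mathrm{Fil}^p$ be the sum of the terms with first index at least $p$. A form of weight $r$ has charges between $-r$ and $r$. Therefore the chain maps
$$U\xrightarrow{\pi^*}A\xrightarrow{\pi_*}L$$
preserve the filtrations. Their composite is zero. Their associated graded maps in bidegree $(p,q)$ are
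$$\iota\alpha=(\pi^*\alpha)^{p,q},\qquad\kappa\varphi=P_{p-q}\,\pi_*\varphi .$$

**Lemma 5.** *The map $\iota$ is injective, $\kappa$ is surjective, and $(\ker\kappa/\operatorname{im}\iota,\ \bar\partial)$ is acyclic.*

*Proof.* Grade forms by horizontal degree; $\iota$ and $\kappa$ preserve this grading. Write $\bar\partial$ as $\bar\partial_0$ plus terms that raise the horizontal degree. Here $\bar\partial_0$ is the $(0,1)$-part of the exterior derivative $d_0$ along the fibres. The grading is finite, so it suffices to prove acyclicity for $\bar\partial_0$.

Fix a point of $M$ and a copy of $V_r$ in the exterior algebra there. On the fibre $S^2$, the trivial bundle $V_r$ splits into line bundles $\ell_w$ of charge $w=-r,-r+2,\dots,r$. If $t$ is a section of $\ell_w$, differentiating $(i\rho_x-w)t=0$ gives
$$(i\rho_x-w)\,d_0t=-\tfrac i2\,(\zeta\,\rho_-t+\bar\zeta\,\rho_+t).$$
So $\bar\partial_0$ is the sum of a Cauchy–Riemann operator on each $\ell_w$ and of bundle maps
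$$\vartheta:\ell_w\to K_{S^2}\otimes\ell_{w-2}.$$
The map $\vartheta$ is a nonzero multiple of $\zeta\rho_-$, so it is an isomorphism for $w>-r$. The degrees of the $\ell_w$ sum to zero, and hence $\deg\ell_w=-w$.

The fibre complex is thus a direct sum of the following:

* mapping cones of the isomorphisms $\vartheta$, which are acyclic;
* the Dolbeault complex of $\ell_{-r}\cong\mathcal O(r)$;
* the Dolbeault complex of $K_{S^2}\otimes\ell_r\cong\mathcal O(-r-2)$.

Its cohomology is $H^0(\ell_{-r})\oplus H^1(K_{S^2}\otimes\ell_r)$, and each summand has dimension $r+1$.

By Schur's lemma, the projection of $V_r$ onto $\ell_w$ has average $\mathrm{id}/(r+1)$ over the sphere. Hence $\iota:V_r\to H^0(\ell_{-r})$ is injective and $\kappa:H^1(K_{S^2}\otimes\ell_r)\to V_r$ is surjective. By dimension, both are isomorphisms. This proves the assertion on one fibre.

The maps $\vartheta^{-1}$ and the Green operators on $S^2$ are $\mathrm{Sp}(1)$-equivariant and preserve smooth dependence on parameters. They therefore give the assertion over $M$. ∎

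## 4. An explicit lift of forms of weight zero

We first record an elementary fact. Suppose a triple $u_a=u_a^0+u_a^2$, with components of weights 0 and 2, satisfies $\rho_xu_x=0$ for all $x$. Then
$$\rho_au_b^2=2\epsilon_{abc}u^2_c,\qquad\text{so that } u^2_\pm\text{ has charge }\pm2 .\tag{3}$$
Indeed, on $V_2=\mathbb C^3$ we have $\rho_x=2x\times(\cdot)$, and a linear map $m$ with $x\times m(x)=0$ for all $x$ is a scalar.

By admissibility, (3) applies to $F$. It follows that the map
$$R\gamma=F_a^2\wedge\rho_a\gamma$$
commutes with every $\rho_b$. Also, $d$ takes $Q$-valued forms of weight zero to forms of weight one. So $G$ preserves weight one, as claimed after (1).

Let $\beta\in L^{p,p}=\Omega^{2p-2}_0$. Put
$$\gamma=d\beta,\qquad u_a=d(\rho_a\gamma),\qquad\eta=\tfrac12(\theta+i\,x\times\theta).$$
Here $\eta$ is the $(0,1)$-part of $\theta$, so $\eta_a\wedge v_a=\frac12\bar\zeta\wedge v_+$. Define
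$$\varphi_\beta=\omega\wedge\beta+\eta_a\wedge\rho_a\gamma+u^0_x .\tag{4}$$

**Lemma 6.** *The form $\varphi_\beta$ has type $(p,p)$, and*
$$\pi_*\varphi_\beta=\beta,\qquad\bar\partial\varphi_\beta=-\tfrac i3\,\iota(Gd\beta).$$
*Moreover, $\pi_*(\varphi_\beta\wedge\varphi_{\beta'})=0$ for any two forms $\beta,\beta'$ of weight zero.*

*Proof.* The form $\gamma$ has weight one, so $\rho_+\gamma$ has charge $1$. Hence each term of (4) has charge zero. The part of (4) of vertical degree two is $\nu\wedge\beta$, so $\pi_*\varphi_\beta=\beta$.

Since $\eta_a\wedge\eta_b=0$, the part of $\varphi_\beta\wedge\varphi_{\beta'}$ of vertical degree two is $\nu$ times an expression linear in $x$. Its fibre integral vanishes.

It remains to compute $\bar\partial\varphi_\beta$. On $Z$ we have $i\rho_x\gamma=(\partial-\bar\partial)\beta$, so $d(i\rho_x\gamma)$ has charge zero. Its horizontal part is $iu_x$. Hence $\rho_xu_x=0$, and (3) applies to $u$.

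From $d\theta=F\times x$ and $\theta\times\theta=2\nu x$ we obtain
$$d\eta=i\nu x+\tfrac12\,(F\times x+iF-iF_x\,x).$$
At $x=(1,0,0)$ this reads $d\eta_a\wedge v_a=i\nu\wedge v_1+\frac i2F_-\wedge v_+$. Differentiating (4) and using (2) gives
$$d\varphi_\beta=\Big[\nu\wedge(1+i\rho_1)\gamma-\tfrac12\bar\zeta\wedge u^2_++\tfrac12\zeta\wedge u^0_-\Big]+\Big[du^0_1-F_1\wedge\gamma+\tfrac i2F_-\wedge\rho_+\gamma\Big].$$
The first bracket has charge $+1$, and so does $F^0_-\wedge\rho_+\gamma$. These terms do not contribute to $\bar\partial\varphi_\beta$.

Write $(\cdot)_{-1}$ for the component of charge $-1$. In the expansion
$$R\gamma=F_1^2\wedge\rho_1\gamma+\tfrac12F^2_-\wedge\rho_+\gamma+\tfrac12F^2_+\wedge\rho_-\gamma,$$
the last term has charge $+1$. Also $F_1^2$ has charge zero, and $\rho_1=i$ on charge $-1$. Thus
$$(iR\gamma)_{-1}=\big(-F^2_1\wedge\gamma+\tfrac i2F^2_-\wedge\rho_+\gamma\big)_{-1}.$$
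We conclude that
$$\bar\partial\varphi_\beta=(Y_x+iR\gamma)_{-1},\qquad Y_a=du^0_a-F^0_a\wedge\gamma .\tag{5}$$

The forms $Y_a$ and $R\gamma$ have weight one. The form (5) is horizontal and $\bar\partial$-closed, hence $\bar\partial_0$-closed. By the description of $H^0(\ell_{-1})$ in Lemma 5, it equals $\iota\psi$ for a unique $\psi$ of weight one.

On weight one, $(\cdot)_{-1}=\frac12(1-i\rho_x)$. The averages of $x_a$ and $x_ax_b$ over the sphere are $0$ and $\delta_{ab}/3$. Averaging (5) therefore gives
$$\tfrac12\psi=-\tfrac i6\rho_aY_a+\tfrac i2R\gamma .$$
By (1), $\psi=-\frac i3G\gamma$. ∎

## 5. Proof of Theorem 1

**Step 1: a lift of all of $L$.** Define $\Phi_0:L\to A$ by $\Phi_0\beta=\varphi_\beta$ in weight zero. For $\beta$ of weight $r\geq1$, put $\Phi_0\beta=(r+1)\,\nu\wedge(\pi^*\beta)_r$, where the subscript denotes the component of charge $r$. Then $\Phi_0$ preserves bidegree and $\pi_*\Phi_0=\mathrm{id}$.

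Let $N=\ker\pi_*/\pi^*U$, with the induced filtration. Since $\iota$ is injective,
$$\pi^*U\cap\mathrm{Fil}^pA=\pi^*\mathrm{Fil}^pU .\tag{6}$$
Since $\pi_*$ also has a filtered right inverse, $\operatorname{gr}N=\ker\kappa/\operatorname{im}\iota$. This is acyclic by Lemma 5.

A finitely filtered complex of vector spaces with acyclic graded pieces splits as the sum of those pieces. So there is a filtered linear map $h:N\to N$ with $dh+hd=1$. Choose also a filtered linear section $j:N\to\ker\pi_*$.

The map $e=d\Phi_0-\Phi_0d$ is filtered, takes values in $\ker\pi_*$, and anticommutes with $d$. Let $\bar e:L\to N$ be the induced map, and put
$$\Phi=\Phi_0-jh\bar e .$$
Then $\Phi$ is filtered and $\pi_*\Phi=\mathrm{id}$. The class of $d\Phi-\Phi d$ in $N$ is $\bar e-(dh+hd)\bar e=0$. Hence
$$d\Phi-\Phi d=\pi^*S'\tag{7}$$
for a linear map $S':L\to U$. It is filtered by (6), and (7) gives $dS'+S'd=0$.

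We now show that $3iS'=S$.

**Step 2: weights other than one.** If $\beta\in L^{p,q}$ has weight $r=p-q$, then $S'\beta$ is a $(p+q+1)$-form in $\mathrm{Fil}^pU$. Its weights are therefore at most $1-r$. So $S'$ vanishes on weights $r\ge2$, and it maps weight one to weight zero.

Let $\beta\in L^{p,p}$. Then $d\beta\in L^{p+1,p}$, so Lemma 6 gives
$$e\beta+\tfrac i3\pi^*Gd\beta\in\mathrm{Fil}^{p+1}A .$$
Hence $\bar e\beta\in\mathrm{Fil}^{p+1}N$, and
$$\Phi\beta\equiv\varphi_\beta\pmod{\mathrm{Fil}^{p+1}A}.\tag{8}$$
The $(p,p+1)$-component of (7) now reads $\iota S'\beta=\bar\partial\varphi_\beta$. Thus $3iS'\beta=Gd\beta$.

**Step 3: weight one.** Let $\gamma\in L^{p,p-1}=\Omega_1^{2p-3}$. Let $\beta\in\Omega_0^{4n-2p}$ have compact support. Then $\varphi_\beta$ has compact support and type $(p',p')$, where $p'=2n+1-p$. By (7), (8) and Lemma 6,
$$d\Phi\gamma\equiv\varphi_{\bar D\gamma}+\pi^*S'\gamma\pmod{\mathrm{Fil}^{p+1}},\qquad d\varphi_\beta\equiv\pi^*S'\beta\pmod{\mathrm{Fil}^{p'+1}} .$$
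Apply Stokes' theorem to $\Phi\gamma\wedge\varphi_\beta$. The form $\Phi\gamma$ has odd degree, $\mathrm{Fil}^{2n+2}A=0$, and $\pi_*(\varphi_{\bar D\gamma}\wedge\varphi_\beta)=0$. We obtain
$$\int_MS'\gamma\wedge\beta=\int_M\gamma\wedge S'\beta .\tag{9}$$

Next let $\gamma,\gamma'$ have weight one, hence odd degree, with $\gamma'$ compactly supported. Each $\rho_a$ is skew for the wedge pairing, and different weights are orthogonal. Integration by parts gives
$$\int\gamma\wedge\rho_adP_0d\rho_a\gamma'=-\int P_0d\rho_a\gamma\wedge P_0d\rho_a\gamma'=-\int(\rho_adP_0d\rho_a\gamma)\wedge\gamma' .$$
The curvature term of $G$ is also skew, because $\rho_a(F_a^0+3F_a^2)=0$ by (3). Thus $\int\gamma\wedge G\gamma'=-\int G\gamma\wedge\gamma'$.

Combining this with (9) and Step 2,
$$\int3iS'\gamma\wedge\beta=\int\gamma\wedge Gd\beta=-\int G\gamma\wedge d\beta=-\int\bar DG\gamma\wedge\beta .$$
The pairing on weight zero is nondegenerate, so $3iS'\gamma=-\bar DG\gamma$.

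This proves $S=3iS'$, and hence $dS+Sd=0$. The total differential $(\alpha,\beta)\mapsto(d\alpha+S\beta,d\beta)$ of $B$ therefore squares to zero. Separating bidegrees shows that $B$ is a double complex.

**Step 4: comparison with $Z$.** By (7),
$$\Psi(\alpha,\beta)=\pi^*\alpha+3i\,\Phi\beta$$
is a filtered chain map $B\to A$. Its associated graded map identifies $U$ with $\iota U$. The induced map $L\to\operatorname{gr}A/\iota U$ on the quotients is $3i$ times a right inverse of $\kappa$, so it is a quasi-isomorphism by Lemma 5.

By the five lemma, $\Psi$ induces an isomorphism on $E_1$, and hence on all later pages. This proves (c).

**Step 5: independence of $\nabla$.** Let $\hat\Phi,\hat S$ come from another admissible connection. Then $3i(\hat\Phi-\Phi)$ induces a filtered chain map $L\to N$, which $h$ makes null-homotopic. So
$$3i(\hat\Phi-\Phi)=dk+kd+\pi^*T$$
with $k:L\to A$ and $T:L\to U$ filtered. It follows that $\hat S-S=dT-Td$.

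The weight count of Step 2 shows that $T$ vanishes on positive weights and maps $L^{p,p}$ to $U^{p,p}$. Thus $(\alpha,\beta)\mapsto(\alpha+T\beta,\beta)$ is an isomorphism of double complexes. This completes (a).

**Step 6: ellipticity.** Given $\xi_0\ne0$, choose a $Q$-invariant complement $H'$ to $H$ in the cotangent space. Then $\Lambda T^*M=\Lambda H\otimes W$ at that point, with $W=\Lambda H'$.

The symbol complex of $\delta''$ is the mapping cone of $s:(X,\bar\sigma)\to(X,\sigma)$. By Lemma 4, $s$ induces an isomorphism on cohomology. The cone is therefore exact, which proves (b). ∎

## 6. Proof of Theorem 2

**(a)** Take the long exact sequence of $0\to U^{p,\bullet}\to B^{p,\bullet}\to L^{p,\bullet}\to0$. Its connecting map is $S$. We have $U^{p,q}=0$ for $q<p$ and $L^{p,q}=0$ for $q>p$. Theorem 1(c) now gives all the assertions.

**(b)** The groups $H^{p,q}(Z)$ are finite-dimensional. By (a), so is $H_D^{k,r}$ for $r\ge2$ and for $(k,r)=(0,0),(1,1),(2,0)$.

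The remaining cases with $\Omega^k_r\neq0$ are $(2p+1,1)$ and $(2p+2,0)$, for $1\le p\le2n-1$. Consider
$$dS:\Omega_0^{2p-2}\to\Omega_0^{2p+2}.$$
Its values have weight zero because $DS=0$ on weight zero. By Lemma 4, its fourth-order symbol sends an invariant $v\in\Lambda^{2p-2}H'$ to $-\frac32\xi_{0123}v$.

Nonzero such $v$ exist. Summing forms of the shape $\xi_{01}-\xi_{23}$ over a quaternionic basis of $H'$ gives an invariant nondegenerate element of $\Lambda^2H'$. Its $(p-1)$-st power is nonzero, since $p-1\le2n-2$.

So $dS$ is a nonzero operator on every open set. Choose $\beta_1,\beta_2,\dots$ with disjoint supports and $dS\beta_j\neq0$. The closed forms $dS\beta_j$ are linearly independent elements of $H_D^{2p+2,0}$.

The $D$-closed forms $S\beta_j$ are independent in $H_D^{2p+1,1}$. Indeed, $D=d$ on weight zero, so every $D$-exact form of weight one is $d$-closed.

**(c)** The function $\pi^*f$ is an exhaustion of $Z$, and $2i\partial\bar\partial\pi^*f=d(\rho_x\,df)$. On a horizontal pair $(X,I_xX)$ with $X\ne0$, this form takes the value
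$$\nabla df(X,X)+\nabla df(I_xX,I_xX)>0 .$$
So the Levi form has at least $2n=\dim Z-1$ positive eigenvalues everywhere. By the Andreotti–Grauert theorem [AG], such an exhaustion forces coherent cohomology to vanish in degrees $q\ge2$. Now apply Theorem 1(c).

On a small coordinate ball $|y|<\varepsilon$, take $f=-\log(\varepsilon^2-|y|^2)$. ∎

## 7. Proof of Theorem 3

**(a)** Use the Levi-Civita connection and a parallel frame of $Q$, so that $F=0$. In this section put $d_0=d$ and $d_a=[\rho_a,d]$.

A unit quaternion $t$ acts on forms by a parallel isometry commuting with the Laplacian $\Delta$. This action conjugates $d$ into $\sum_{\mu=0}^3t_\mu d_\mu$. Polarising in $t$ gives the standard identities (compare [V])
$$d_\mu d_\lambda+d_\lambda d_\mu=0,\qquad d_\mu d_\lambda^*+d_\lambda^*d_\mu=\delta_{\mu\lambda}\Delta .$$

The operators $D,\bar D,S$ vanish on harmonic forms and preserve their orthogonal complement $\Omega^\perp$. On $\Omega^\perp$, the operators $d_\mu$ and $d_\mu^*\Delta^{-1}$ satisfy the relations of exterior and interior multiplication on $\Lambda H$. These generate the full matrix algebra $\operatorname{End}\Lambda H$. Hence, with $W=\Omega^\perp\cap\bigcap_\mu\ker d_\mu^*$, the map
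$$\Lambda H\otimes W\to\Omega^\perp,\qquad\xi_{\mu_1\cdots\mu_l}\otimes v\mapsto d_{\mu_1}\cdots d_{\mu_l}v,$$
is an isomorphism.

The $d_\mu$ transform under $\mathfrak{sp}(1)$ as the $\xi_\mu$ do. So $W$ is a submodule, the isomorphism is equivariant, and it carries $\sigma,\bar\sigma,s$ to $D,\bar D,S$.

By Lemma 4, the non-harmonic part of $B$ is $\delta''$-acyclic. Both differentials vanish on the harmonic part. Theorems 1(c) and 2(a) now give the result.

**(b)** By Theorem 1(c), condition 3 says exactly that $H^{p,q}(Z)=0$ for $q>p$. By Serre duality this is equivalent to condition 2.

By [DGMS, 5.21], the $\partial\bar\partial$-lemma holds if and only if the Frölicher spectral sequence degenerates at $E_1$ and induces a pure Hodge structure of weight $k$ on each $H^k$. Condition 2 implies both properties, so it implies condition 1.

Conversely, assume condition 1. We show by induction on $k$ that $H^k(Z)$ has only Hodge types $(j,j)$. The fibrewise antipodal map $\tau$ is antiholomorphic, and $\tau^*\omega=-\omega$.

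Let $c\in H^k(Z)$ have type $(p,q)$ with $p\neq q$. By the Leray–Hirsch theorem, $c=\pi^*c_1+[\omega]\,\pi^*c_2$. Hence
$$c-\tau^*c=2[\omega]\,\pi^*c_2 .$$
The two terms on the left have types $(p,q)$ and $(q,p)$. By induction, the right side has only types $(j,j)$. Therefore $c=0$, which gives condition 2.

Finally, the twistor space of a quaternionic Kähler manifold of positive scalar curvature is Kähler [S1], so it satisfies condition 1. ∎
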